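\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbpara}[subsubsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\Gamma}
\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\Dc}{\check D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cG}{\mathcal G}
\newcommand{\be}{\mathbf e}
\newcommand{\hN}{\hat N}
\newcommand{\hF}{\hat F}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gp}{\mathrm{gp}}
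\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\toric}{\mathrm{toric}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Extended period domains without slits, and higher Albanese manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended period domains $\G\bs D_\Sig$ of Kato, Nakayama and Usui have slits, caused by Griffiths transversality. We enlarge them by dropping the transversality, and prove that the enlargement is Hausdorff near each compact subset of $\G\bs D_\Sig$. Under a condition on limit Hodge numbers, it is a toroidal complex analytic space. This condition is also necessary when the horizontal directions of the pure part are bracket generating. We also show that every higher Albanese map extends across an arbitrary normal crossing boundary, after a log modification, to a Hausdorff toroidal embedding of the higher Albanese manifold.
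\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{Primary 14C30; Secondary 14D07, 32G20}

\setcounter{section}{-1}
\section{Introduction}

Let $D$ be a period domain of $G$-mixed Hodge structures, where $G$ is a linear algebraic group over $\Q$. The main theorem of Kato, Nakayama and Usui in \cite{KNU} says that the space of nilpotent orbits $\G\bs D_\Sig$ is a Hausdorff log manifold. It is usually not an analytic space. It has slits, and its Hausdorffness refers to the strong topology.

In this paper, we study how far the slits can be filled. We replace Griffiths transversality by a weaker condition, which concerns only the reductive quotient of $G$. At the points which we call tame, no condition remains. We show that tameness is what decides whether a nilpotent orbit can be attached to $\G\bs D$ within the category of analytic spaces.

In Section \ref{s:rev}, we recall \cite{KNU} and compare our results with earlier ones. In Section \ref{s:main}, we state the main results \ref{A}, \ref{B}, \ref{C}. In Section \ref{s:fin}, we prove a finiteness theorem for Hodge classes which allows non-horizontal perturbations. In Section \ref{s:pf}, we prove the main results. In Section \ref{s:alb}, we treat higher Albanese manifolds, and remove the assumption in \cite{KNU} that the boundary divisor is smooth (Theorem \ref{D}).

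\section{Earlier works and the present article}\label{s:rev}

\subsection{The main theorems of \cite{KNU}}

\begin{sbpara}\label{not}
Let $G_u$ be the unipotent radical of $G$ and $G'$ the commutator subgroup. Put $G_\red=G/G_u$, $\fg=\Lie(G)$, $\fr=\Lie(G_\red)$. Fix an $\R$-polarizable $h_0:S_{\C/\R}\to G_{\red,\R}$ as in \cite{KNU} Section 2. Let $D\subset\Dc$ and $D_\red\subset\Dc_\red$ be the associated domains. Then $D$ is the inverse image of $D_\red$ in $\Dc$. Each representation of $G$ has a weight filtration $W$, and over each $G'(\R)$-orbit in $D_\red$ the quotients $\gr^W_w$ are polarized by $G'$-invariant real forms.

Throughout, $\G$ is a neat subgroup of $G'(\Q)$ which stabilizes a lattice in a faithful representation, and $\Sig$ is a weak fan strongly compatible with $\G$. Thus $\Sig$ is a set of sharp rational nilpotent cones, stable under $\Ad(\G)$ and under taking faces, and each cone is generated by logarithms of elements of $\G$. Two cones of $\Sig$ are equal if they share an interior point and generate nilpotent orbits with the same $F\in\Dc$.
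\end{sbpara}

\begin{sbpara}\label{nilp}
We call a cone $\sig$ {\it horizontal at $F$} if $\sig\subset F^{-1}\fg_\C$. The pair $(\sig,F)$ generates a nilpotent orbit if moreover $\sig$ is admissible and $\exp(z)F\in D$ for $z\in\sig_\C$ with $\mathrm{Im}(z)$ sufficiently deep in $\sig$. Here $\sig_\R$ and $\sig_\C$ denote linear spans.

In this case each face $\rho$ of $\sig$ has a rational relative monodromy filtration $M(\rho)$ on every representation, and elements of $\rho$ lower it by $2$. The pair $(M(\sig),F)$ is a mixed Hodge structure, for which $\sig$ is of type $(-1,-1)$. Mixed nilpotent orbits are stable under tensor products and duals. See \cite{Ka} for these facts.
\end{sbpara}

\begin{sbpara}\label{known}
Let $\Dc_\Sig$ be the set of all pairs $(\rho,\exp(\rho_\C)F)$ with $\rho\in\Sig$ and $F\in\Dc$, and write $[\rho,F]$ for the class in $\G\bs\Dc_\Sig$. The nilpotent orbits form the subset $D_\Sig$.

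For $\sig\in\Sig$, put $\G(\sig)=\G\cap\exp(\sig)$. Let $\toric_\sig$ be the associated affine toric variety, and $\be$ the exponential map from $\sig_\C$ onto its torus. A point of $\toric_\sig$ has the form $q=\be(z)0_\rho$ for a unique face $\rho=\sig(q)$. Define
$$\varphi:\toric_\sig\times\Dc\to\G\bs\Dc_\Sig,\qquad(\be(z)0_\rho,F)\mapsto[\rho,\exp(z)F].$$
The {\it strong topology} of a subset of an analytic space is the finest topology for which all analytic maps with image in that subset are continuous. Such a subset carries the inverse images of the structure sheaf and the log structure. Let $\tilde E_\sig$ be the set of $(q,F)$ such that $\sig(q)$ is horizontal at $F$, with these structures, and let $E_\sig=\varphi^{-1}(\G\bs D_\Sig)$.

We use the following results (\cite{KNU} Sections 2.3 and 3.3; details are in \cite{V} Section 4, which generalizes \cite{KU} and \cite{III}).

(i) $\G$ acts properly and freely on $D$. The space $\G\bs D_\Sig$ is a Hausdorff log manifold, and it classifies $G$-log mixed Hodge structures of type $(h_0,\Sig)$ with $\G$-level structure.

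(ii) $E_\sig$ is open in $\tilde E_\sig$ and is a $\sig_\C$-torsor over $\G(\sig)^\gp\bs D_\sig$. The map $\G(\sig)^\gp\bs D_\sig\to\G\bs D_\Sig$ is a local isomorphism. Here $D_\sig$ refers to the fan of faces of $\sig$.
\end{sbpara}

\begin{sbpara}\label{slice}
A {\it slice} for $(\sig,F)$ is a locally closed submanifold $S\ni F$ of $\Dc$ such that $(c,F')\mapsto\exp(c)F'$ is a local isomorphism $\sig_\C\times S\to\Dc$. Assume that $(\sig,F)$ generates a nilpotent orbit. Then $\sig_\C\cap F^0\fg_\C=0$, so slices exist. By (ii), $\varphi$ identifies the germ of $\tilde E_\sig\cap(\toric_\sig\times S)$ at $(0_\sig,F)$ with the germ of $\G\bs D_\Sig$ at $[\sig,F]$.

The stabilizer of this nilpotent orbit in $\G$ is $\G(\sig)^\gp$. Indeed, by (ii) an element of the stabilizer acts trivially near the corresponding point of $\G(\sig)^\gp\bs D_\sig$, and $\G$ acts freely on $D$.
\end{sbpara}

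\subsection{Comparison with the present paper}

\begin{sbpara}
The closest predecessor of Theorem \ref{A} is a theorem of M.~Saito (\cite{Sa} Theorem 2). It says that over a smooth boundary divisor, the Zucker extension of a family of intermediate Jacobians is Hausdorff near its monodromy invariant part. We prove a statement of this kind for arbitrary $G$ and for cones of any dimension, and we also let the pure part move in non-horizontal directions. Deng and Tsimerman \cite{DT} obtain analytic completions of Stein factorizations of period maps, but not of $\G\bs D$. The definable structure of Deng \cite{De} keeps the slits and the strong topology.
\end{sbpara}

\begin{sbpara}
Theorem \ref{fin} is modeled on the finiteness theorem of Cattani, Deligne and Kaplan \cite{CDK} and its mixed version \cite{BPS}. In those works, the Hodge filtrations come from a variation, and the errors allowed in \cite{CDK} are exponentially small. We allow errors which tend to zero at any rate. Rescaling by the torus of an $\mathrm{SL}(2)$-orbit is a method taken from \cite{CKS}, \cite{CDK}, \cite{KU} and \cite{Sn}.
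\end{sbpara}

\begin{sbpara}
Global extensions of period maps to some $\G\bs D_\Sig$ are given in \cite{KNU} for a smooth boundary divisor and for commutative $\G$, and by Deng and Robles \cite{DR} over surfaces. Theorem \ref{D} covers higher Albanese maps in all dimensions. Its weak fan consists of graphs over the cones of a fixed fan, an idea used for N\'eron models in \cite{III}.
\end{sbpara}

\section{The enlarged space}\label{s:main}

\subsection{Local models}

\begin{sbpara}\label{model}
Let $(\sig,F)$ generate a nilpotent orbit, with $\sig\in\Sig$. For a face $\rho$ of $\sig$, let $P_\rho\subset G(\C)$ be the connected algebraic subgroup whose Lie algebra is the inverse image of $M(\rho)_0\fr_\C$. It preserves $M(\rho)$ on $\gr^WV$ for every representation $V$. It contains $G_u(\C)$ and the connected centralizer of any interior point of $\rho$, and hence contains $\exp(\sig_\C)$. Define
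$$Y(\sig,F)=\{(q,F')\in\toric_\sig\times\Dc\mid F'\in P_\rho F\text{ for every face $\rho$ of }\sig(q)\},$$
with the strong topology. This is an object of the category $\mathcal B(\log)$ of \cite{KU}.
\end{sbpara}

\begin{sbpara}
We call the point $[\sig,F]$ {\it tame} if
$$\fr_\C=F^0\fr_\C+M(\rho)_0\fr_\C\quad\text{for every face $\rho$ of $\sig$}.$$
Equivalently, the limit mixed Hodge structures on $\fr$ along the faces of $\sig$ have no component of type $(p,q)$ with $p<0<p+q$. In this case all $P_\rho F$ are open, so $Y(\sig,F)$ coincides with $\toric_\sig\times\Dc$ near $(0_\sig,F)$.
\end{sbpara}

\subsection{Main results}

By a {\it toroidal embedding} of a complex manifold, we mean a Hausdorff log smooth fs log analytic space in which that manifold is the locus of trivial log structure.

\begin{sbthm}\label{A}
For every $(G,h_0,\G,\Sig)$ as in \ref{not}, there is a set $Z$ with $\G\bs D_\Sig\subset Z\subset\G\bs\Dc_\Sig$, having the structure of an object of $\mathcal B(\log)$, such that the following hold.

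$(1)$ The germ of $Z$ at $[\sig,F]\in\G\bs D_\Sig$ is that of $Y(\sig,F)\cap(\toric_\sig\times S)$, where $S$ is a slice. The locus of trivial log structure is $\G\bs D$. The inclusion $\G\bs D_\Sig\to Z$ is a strict morphism, and its image is the set of $[\rho,F']\in Z$ with $\rho$ horizontal at $F'$.

$(2)$ Every compact subset $K$ of $\G\bs D_\Sig$ is contained in a Hausdorff open subset $Z_K$ of $Z$ which contains $\G\bs D$.

$(3)$ If all points of $K$ are tame, we can take $Z_K$ to be a toroidal embedding of $\G\bs D$.
\end{sbthm}

The next theorem is a converse of (3). Its hypothesis says that the horizontal distribution of $D_\red$ is bracket generating. This holds for the Griffiths domains whose Hodge numbers have no gap.

\begin{sbthm}\label{B}
Assume that, for the Hodge decomposition given by $h_0$, $\fr^{-1,1}$ generates the Lie algebra $\bigoplus_{p<0}\fr^{p,-p}$. Let $\Omega$ be an open subset of $\G\bs D_\Sig$ containing $\G\bs D$ and a point which is not tame. Let $Z'$ be a Hausdorff analytic space.

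$(1)$ No morphism $f:\Omega\to Z'$ of locally ringed spaces over $\C$ maps $\G\bs D$ isomorphically onto the complement of a closed analytic subset.

$(2)$ If $G$ is connected and reductive and $\G$ is arithmetic in $G'$, no morphism $f:\Omega\to Z'$ restricts to an open immersion of $\G\bs D$.
\end{sbthm}

Compactness cannot be omitted in Theorem \ref{A}, even if $\Sig$ is a fan and all points are tame (\ref{ex2}). For unipotent $\G$, a finiteness assumption on $\Sig$ replaces it.

\begin{sbthm}\label{C}
Assume that $\G\subset G_u(\Q)$ and that $\Sig$ has finitely many $\G$-orbits. Then we can take the whole $Z$ to be a toroidal embedding of $\G\bs D$.
\end{sbthm}

We do not know whether $Z$ can be taken Hausdorff for every $\G$ when $\Sig$ has finitely many orbits.

\subsection{Basic examples}

\begin{sbpara}
Suppose that $\fr$ has only the Hodge types $(-1,1)$, $(0,0)$, $(1,-1)$. Then the limit types satisfy $|p|,|q|\le1$, so all points are tame, whatever $G_u$ is. This covers intermediate Jacobians of arbitrary weight and level over Shimura varieties, and their iterated extensions.
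\end{sbpara}

\begin{sbpara}
For a Griffiths domain of weight $2$ on $V$, $\fr$ is the sum of the scalars and $(\bigwedge^2V)(2)$. So a point is tame if and only if there is no face along which both types $(2,0)$ and $(2,1)$ occur in the limit on $V$. For weight $3$ with Hodge numbers $(1,1,1,1)$, we use $(\mathrm{Sym}^2V)(3)$ instead. A boundary point with monodromy logarithm $N$ is then tame if and only if $N^3\ne0$.
\end{sbpara}

\section{A finiteness theorem}\label{s:fin}

From now on, we pass to subsequences without changing notation.

\subsection{Statement}

\begin{sbpara}\label{set}
Let $V$ be a finite-dimensional $\Q$-vector space with a lattice $L$ and a filtration $W$ such that $W_0=V$. Let $T_1,\dots,T_r$ be commuting nilpotent endomorphisms of $(V_\R,W)$, and let $F$ be a filtration of $V_\C$. Assume the following.

(i) $T_jF^p\subset F^{p-1}$, and on each $\gr^W_w$ these data generate a nilpotent orbit polarized by a real form $\langle\;,\;\rangle_w$.

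(ii) The relative monodromy filtration $M^j$ of $T_1+\dots+T_j$ exists and is rational, and $T_kM^j_m\subset M^j_{m-2}$ for $k\le j$.

Let $y_n=\sum_j\tau_{j,n}T_j$, where $\tau_{j,n}>0$, $\tau_{j,n}/\tau_{j+1,n}\to\infty$ and $\tau_{r+1,n}=1$. Let $F_n$ be filtrations converging to $F$ in the usual topology, and assume the following.

(iii) On each $\gr^W_w$, the filtration $\exp(iy_n)F_n$ belongs to the same polarized period domain as $\exp(iy_n)F$, and their distance for the invariant metric tends to $0$.
\end{sbpara}

\begin{sbthm}\label{fin}
Let $h_n\in L\cap\exp(iy_n)F_n^0$, and assume that $\langle h_n,h_n\rangle_0$ is bounded. Then along a subsequence, $h_n$ is constant and is killed by all $T_j$.
\end{sbthm}

\subsection{$\mathrm{SL}(2)$-orbits and degrees}

\begin{sbpara}\label{cks}
Let $H=W_wV$ be the lowest non-zero step of $W$. It is pure of weight $w\le0$. The $\mathrm{SL}(2)$-orbit theorem (\cite{CKS} Theorem 4.20) gives commuting $\mathfrak{sl}_2$-triples $(\hN_j,Y_j,\hN_j^+)$ of infinitesimal isometries of $H_\R$, and a filtration $\hF$, with the following properties. Put $\hN=\sum\hN_j$ and $\hN^+=\sum\hN_j^+$, and denote eigenvalues of $Y_1+\dots+Y_j$ by $l_j$.

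(a) $M^j_mH$ is the part where $w+l_j\le m$.

(b) $(M^r,\hF)$ is an $\R$-split mixed Hodge structure, for which $\hN_j$, $Y_j$, $\hN_j^+$ have types $(-1,-1)$, $(0,0)$, $(1,1)$. The filtration $\exp(i\hN)\hF$ is a polarized Hodge structure of weight $w$.

(c) $\hN_j$ is the component of $T_j$ which commutes with $Y_1,\dots,Y_{j-1}$.

(d) $F=g\hF$ on $H_\C$, where $g$ commutes with all $T_j$ and $g-1$ lowers $M^r$.

If $r=0$, we read $M^0=W$. Below, Hodge types on $H$ refer to $(M^r,\hF)$ unless otherwise stated.
\end{sbpara}

\begin{sbpara}\label{deg}
We may assume that each monomial $\prod_j\tau_{j,n}^{a_j/2}$, $a\in\Z^r$, has a limit in $[0,\infty]$. The finite non-zero limits form a homomorphism from a subgroup of $\Z^r$ to $\R_{>0}$, which extends to $\Z^r$. So, by rescaling $\tau_{j,n}$ and $T_j$ by constants at the outset, we may assume that these limits are $1$.

The monomials modulo asymptotic equality form a totally ordered group, which we write additively. We call its elements {\it degrees}. For a degree $\la$, let $\la_n$ be a monomial representing it. Let $\ep_j$ be the degree of $\tau_{j,n}$, so that $\ep_1>\dots>\ep_r>0$.

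Put $t_n=\prod_j\tau_{j,n}^{Y_j/2}$. Its eigenvalues are $\prod_j(\tau_{j,n}/\tau_{j+1,n})^{l_j/2}$. Thus $H_\R=\bigoplus H_\la$, where $t_n/\la_n\to1$ on $H_\la$. We use the same symbols for complexifications. The partial sums $H_{\le\la}$ and $H_{<\la}$ are sums of intersections of steps of the $M^j$, and hence are rational.

By (c), (d) and \ref{set} (ii), $\hN_j$ has degree $-\ep_j$, all terms of $T_j-\hN_j$ have degree $<-\ep_j$, and all terms of $g-1$ have degree $<0$. Hence, on $H$,
$$\hat y_n:=t_ny_nt_n^{-1}\to\hN,\qquad t_nF\to\hF,\qquad t_nF_n\to\hF.$$
The last limit follows from the first two and \ref{set} (iii), because $t_n$ is an isometry.
\end{sbpara}

\begin{sblem}\label{hw}
Let $\xi\in H_{\le0}$ be an eigenvector of $\sum Y_j$ killed by $\hN^+$. Then $\xi$ is killed by all the triples.
\end{sblem}

\begin{pf}
Let $\fs_j$ be the diagonal $\mathfrak{sl}_2$ of the first $j$ triples. In a highest weight vector for $\fs_j$, the part with the largest $l_{j-1}$ is a highest weight vector for $\fs_{j-1}$. So, by maximizing $l_{r-1},l_{r-2},\dots$ in turn, we obtain a non-zero component of $\xi$ with all $l_j\ge0$. Its degree is $\le0$, so all these $l_j$ are $0$.

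In particular $\xi$ is $\fs_r$-invariant. The Weyl element of $\fs_r$ fixes $\xi$ and changes the signs of all $l_j$. Since the maximum of $l_{r-1}$ on $\xi$ is $0$, we have $l_{r-1}=0$ on all components of $\xi$. Hence $\xi$ is $\fs_{r-1}$-invariant. Repeating this, we see that $\xi$ is invariant under every $\fs_j$.
\end{pf}

Put $\Theta(x)=(e^{-ix}-1)/x=-i+\cdots$.

\begin{sblem}\label{van}
Let $\la$ be a degree, with $\la\le0$ if $w=0$. Let $c_j\in H_{\la-\ep_j}\cap\hF^{-1}$ be real vectors such that
$$\hN_kc_j=\hN_jc_k,\qquad c_j\in\hN_jH_\R+M^j_{-2}H_\R.$$
Assume that $e^{-i\hN}v+\Theta(\hN)\sum c_j\in\hF^0$ for some real $v\in H_{<\la}$. Then all $c_j$ are $0$.
\end{sblem}

\begin{pf}
Let $p_j^+$ be the projector onto $\Ker\hN_j^+$ along the image of $\hN_j$, and $p_j^-$ the projector onto $\Ker\hN_j$ along the image of $\hN_j^+$. Let $s_j$ be the operator which is zero on $\Ker\hN_j^+$ and satisfies $\hN_js_j=1-p_j^+$ and $s_j\hN_j=1-p_j^-$. It is real, of degree $\ep_j$ and of type $(1,1)$. Put
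$$u=\sum_kp_1^-\cdots p_{k-1}^-s_kc_k,\qquad\beta_j=p_j^+c_j.$$
Then $u$ is real and lies in $H_\la\cap\hF^0$. The relations among the $c_j$ give $\hN_k\beta_j=0$ for $k\ne j$. They also give, by telescoping,
$$c_j-\hN_ju=p_1^-\cdots p_{j-1}^-\beta_j=\beta_j.$$
We have $\beta_j\in M^j_{-2}$, and its $Y_k$-weights for $k>j$ are $\le0$. Since $\beta_j$ is real and lies in $\hF^{-1}$, it is of type $(-1,-1)$ and these weights are $0$. So $\beta_j$ is killed by the triples of index $>j$.

Put $x=u+v$ and $\beta=\sum\beta_j$. Write $\beta=\hN u'+\beta'$, where $u'$ is real of type $(0,0)$ in the image of $\hN^+$, and $\beta'$ is real of type $(-1,-1)$ in $\Ker\hN^+$. For the real vector $\xi=x+u'$, the assumption becomes
$$e^{-i\hN}\xi+\Theta(\hN)\beta'\in\hF^0.$$
Project to $\Ker\hN^+$ along the image of $\hN$, and take the imaginary part of the $(-1,-1)$-component. We get $\beta'=0$. Hence $\xi\in\exp(i\hN)\hF^0$.

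We claim that $\xi$ is $\fs_r$-invariant. If $w<0$, then $\xi=0$. If $w=0$, then $\xi$ is a Hodge class for $\exp(i\hN)\hF$. Let $m$ be the largest highest weight of an $\fs_r$-isotypic component in which $\xi$ has a non-zero part. This component is a tensor product $P\otimes\mathrm{Sym}^m$ of pure Hodge structures (\cite{Sc} Lemma 6.24). If $e,f$ is the standard weight basis with $e$ highest, that part of $\xi$ is $\sum_ap_a\otimes(e+if)^a(e-if)^{m-a}$, where the $p_a$ have distinct Hodge types. So the part of $\xi$ with $l_r=m$ is the non-zero highest weight vector $(\sum p_a)\otimes e^m$. If $m>0$, it is a part of $x$, so it lies in $H_{\le0}$, contrary to Lemma \ref{hw}. This proves the claim.

Thus $\hN x+\beta=0$. Suppose that some $\beta_j\ne0$, and take the largest such $j$. Project this equation to the invariants of the triples of index $>j$, and take the part of degree $\la-\ep_j$. We find that $\beta_j$ lies in the image of $\hN_j$, which contradicts $p_j^+\beta_j=\beta_j\neq0$.

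So all $\beta_j$ vanish, $u'=0$, and $x=\xi$. By Lemma \ref{hw} when $w=0$, and trivially when $w<0$, we have $\hN_jx=0$. The part of degree $\la-\ep_j$ gives $c_j=\hN_ju=0$.
\end{pf}

\subsection{Proof of Theorem \ref{fin}}

\begin{sbpara}
By induction on the number of weights, we may assume that the image $\bar h$ of $h_n$ in $V/H$ is constant and killed by all $T_j$. Then $\bar h$ lies in $F_n^0$ for all $n$, and hence in $F^0$. Consider the following statement.

\medskip
$(P_\la)$ There are $h\in L$ and $\tilde h\in F^0V_\C$ such that, along a subsequence,
$$h_n-h\in H_{\le\la},\qquad h-\tilde h\in H_{\le\la},\qquad T_jh\in H_{\le\la-\ep_j}\quad(1\le j\le r).$$

If $w<0$, this holds for large $\la$. If $w=0$, then $V=H$. The $t_nh_n$ are Hodge classes of bounded self-intersection in a convergent sequence of polarized Hodge structures, so they are bounded. Hence the images of $h_n$ in $H/H_{\le0}$ tend to $0$. They lie in a lattice, so they vanish for large $n$. Thus $(P_0)$ holds with $h=\tilde h=0$.

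Assume $(P_\la)$, with $\la\le0$ if $w=0$. We will prove the same statement with $<$ in place of $\le$. Only finitely many degrees occur in $H$, so repeating this proves the theorem.
\end{sbpara}

\begin{sbpara}
We have $\exp(-iy_n)h_n=\tilde h+a_n$, where
$$a_n=e^{-iy_n}(h_n-\tilde h)+\Theta(y_n)y_n\tilde h\in H_{\le\la}.$$
Put $x_n=t_n(h_n-\tilde h)/\la_n$ and $b_n=t_ny_n\tilde h/\la_n$. The imaginary part of $x_n$ is bounded. The sequence $b_n$ converges to the sum over $j$ of the parts of degree $\la-\ep_j$ of $T_j\tilde h$.

Let $C\subset H_\C$ be the sum of the types $(p,q)$ with $p<0$. It is stable under all $Y_j$ and complementary to $\hF^0$. Since $t_nF\to\hF$, it is also complementary to $F^0H_\C$. So the projectors $\pi_n$ onto $C$ along $F_n^0H_\C$ are bounded. Moreover $t_n\pi_nt_n^{-1}$ tends to the projector onto $C$ along $\hF^0$, which preserves degrees.

Choose lifts $\tilde h_n\in F_n^0V_\C$ of $\bar h$ converging to $\tilde h$. Then $a_n+\tilde h-\tilde h_n\in F_n^0H_\C$, and so $\pi_na_n\to0$. Let $\pr_{\le\la}$ be the projection to $H_{\le\la}$. Since $t_n/\la_n$ is bounded on $H_{\le\la}$, we obtain
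\begin{equation}\label{lim}
\pr_{\le\la}\,(t_n\pi_nt_n^{-1})\bigl(e^{-i\hat y_n}x_n+\Theta(\hat y_n)b_n\bigr)\to0.
\end{equation}
\end{sbpara}

\begin{sbpara}
The sequence $x_n$ is bounded. For $w=\la=0$ this was seen above. In the other cases, if $|x_n|\to\infty$, dividing (\ref{lim}) by $|x_n|$ gives a non-zero real vector in $H_{\le\la}\cap\exp(i\hN)\hF^0$. This is impossible if $w<0$. If $w=0$ and $\la<0$, such a vector would have positive self-intersection, whereas $H_{\le\la}$ is isotropic.

Hence the images of $h_n-h$ in $H_{\le\la}/H_{<\la}$ are bounded. They lie in a lattice, so after replacing $h$ by one of the $h_n$ we may assume $h_n-h\in H_{<\la}$. This keeps $(P_\la)$.

Let $v_0$ be the part of degree $\la$ of $h-\tilde h$. The part of degree $\la$ of the limit of (\ref{lim}) shows that $v_0\in\hF^0$. Replacing $\tilde h$ by $\tilde h+gv_0$, we may assume $h-\tilde h\in H_{<\la}$.

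Now $x_n$ converges to a real $v\in H_{<\la}$. Let $c_j$ be the part of degree $\la-\ep_j$ of $T_jh$. It is real. It is also the limit of $\tau_{j,n}t_nT_j\tilde h/\la_n$, so it lies in $\hF^{-1}$. From $T_kT_jh=T_jT_kh$ we get $\hN_kc_j=\hN_jc_k$, and from (\ref{lim}) we get $e^{-i\hN}v+\Theta(\hN)\sum c_j\in\hF^0$.
\end{sbpara}

\begin{sbpara}
It remains to check that $c_j\in\hN_jH_\R+M^j_{-2}$. Lemma \ref{van} then gives $T_jh\in H_{<\la-\ep_j}$, as required.

All weights of $W$ are $\le0$, so $T_1+\dots+T_j$ is injective on $\gr^{M^j}_m(V/H)$ for $m>0$. Hence $\bar h\in M^j_0$. Write $h=h'+a$, where $h'\in M^j_0V_\R$ and $a\in H_\R$ has only components with $w+l_j>0$.

Suppose that the part $a'\ne0$ of $a$ of highest degree has degree $>\la$. For $k\le j$, we have $T_ka\in H_{\le\la-\ep_k}+M^j_{-2}H_\R$. Therefore $\hN_ka'\in M^j_{-2}$, and hence $\hN_ka'=0$. Then $l_j\le0$ on $a'$, a contradiction. So $a\in H_{\le\la}$, and the assertion follows from $T_jh=T_jh'+T_ja$. \qed
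\end{sbpara}

\section{Proofs of the main results}\label{s:pf}

\subsection{Proof of Theorem \ref{A}}

Fix a faithful representation $V$ of $G$ which has $\fg$ as a direct summand.

\begin{sbpara}\label{seq}
We write $z_n\to\infty$ in $\sig$ if $z_n\in\sig_\C$, $\mathrm{Re}(z_n)$ is bounded and $\be(z_n)\to0_\sig$. Then along a subsequence
$$z_n=iy_n+c_n,\qquad y_n=\sum_{j=1}^r\tau_{j,n}T_j,$$
where $c_n$ converges, the $\tau_{j,n}$ are as in \ref{set}, $T_j\in\sig$, and $\sum T_j$ is interior to $\sig$.

Indeed, by extracting limit directions successively, write $\mathrm{Im}(z_n)$ as the sum of a convergent sequence and $\sum s_{j,n}\theta_j$, with $s_{1,n}\gg\dots\gg s_{r,n}\gg1$. For each linear form defining a facet of $\sig$, its first non-zero value on $\theta_1,\dots,\theta_r$ exists and is positive. So we can take $T_j=\sum_{k\le j}\nu^{k-1}\theta_k$ for a small $\nu>0$.
\end{sbpara}

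\begin{sbpara}\label{nbd}
Let $(\sig,F)$ generate a nilpotent orbit. Fix finitely many characters generating the monoid dual to $\G(\sig)$. For a face $\rho\ne0$, let $\kappa_\rho(q)=\sum|\chi(q)|$, where $\chi$ ranges over the generators which are non-trivial on $\rho$. It vanishes exactly when $\rho\subset\sig(q)$. Let $d_\rho$ be the sum of the absolute values of a set of local equations of $P_\rho F$ at $F$. Near $(0_\sig,F)$ in $Y(\sig,F)$, put
$$\omega(q,F')=\mathrm{dist}(q,0_\sig)+\mathrm{dist}(F',F)+\sum_{\rho\ne0}d_\rho(F')\exp\sqrt{|\log\kappa_\rho(q)|},$$
where a term with $\kappa_\rho(q)=0$ is read as $0$. On an analytic space mapping into $Y(\sig,F)$, the Nullstellensatz bounds $d_\rho$ locally by a multiple of a positive power of $\kappa_\rho$. Hence $\omega$ is continuous for the strong topology, and $U_\eta=\{\omega<\eta\}$ is open for small $\eta>0$.

Note that a point $(\be(z)0_\rho,F')$ of $Y(\sig,F)$ is the strong limit of $(\be(z+z'),F')$ as $z'\to\infty$ in $\rho$. This is because these points lie in the image of an analytic map $\toric_\rho\to Y(\sig,F)$.
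\end{sbpara}

\begin{sblem}\label{dist}
Let $\eta'>0$. If $\eta$ is small and $(\be(z),F')\in U_\eta$, then $\exp(z)F'\in D$, and its distance from $\exp(z)F$ on each $\gr^W_wV$ is less than $\eta'$.
\end{sblem}

\begin{pf}
It suffices to treat a subsequence of any sequence $(\be(z_n),F_n)\in U_{1/n}$ with $\mathrm{Re}(z_n)$ bounded. Write $z_n=iy_n+c_n$ as in \ref{seq}, with $c_n\to c$. Let $\rho_j$ be the smallest face containing $T_1,\dots,T_j$. Then $|\log\kappa_{\rho_j}(\be(z_n))|$ is at least a positive multiple of $\tau_{j,n}$. So $d_{\rho_j}(F_n)=o(\tau_{j,n}^{-m})$ for all $m$.

Apply \ref{cks} to $(T_j,\exp(c)F)$ on $\gr^W_wV$; the sign of $w$ plays no role here. For $(c',F')$ near $(c,F)$, the space $g^{-1}\exp(c')F'^p$ is the graph of a map $u(c',F')$ from $\hF^p$ to a complement stable under the $Y_j$. This map is holomorphic in $(c',F')$ and vanishes at $(c,F)$. If $F'\in P_{\rho_j}F$, the graph meets each $M^j_m$ in the same dimension as $\hF^p$ does, so $u$ preserves $M^j$.

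Hence the matrix entries of $u(c_n,F_n)$ which raise $l_j$ are $o(\tau_{j,n}^{-m})$ for all $m$. Conjugation by $t_n$ multiplies an entry by a bounded factor if it raises no $l_j$. Otherwise the factor is at most a power of $\tau_{j,n}$, where $j$ is the first index for which $l_j$ is raised. So $t_nu(c_n,F_n)t_n^{-1}\to0$, and $t_n\exp(z_n)F_n\to\exp(i\hN)\hF$. The same holds with $F$ in place of $F_n$. This proves the assertion on distances.

Finally, $D_\red$ is open in $\Dc_\red$, and $G'(\R)$ acts isometrically, with open orbits on $D_\red$. So the points of $\Dc_\red$ within some fixed distance of the orbit containing $\exp(z)F$ belong to $D_\red$.
\end{pf}

\begin{sbprop}\label{key}
Let $(\sig,F)$ and $(\sig',F')$ generate nilpotent orbits, where $\sig,\sig'\in\Sig$, and let $U_\eta$, $U'_\eta$ be as in \ref{nbd}. Let $(\be(z_n),F_n)\in U_{1/n}$ and $(\be(z'_n),F'_n)\in U'_{1/n}$, with $\mathrm{Re}(z_n)$ and $\mathrm{Re}(z'_n)$ bounded. Assume that
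$$\gamma_n\exp(z_n)F_n=\exp(z'_n)F'_n,\qquad\gamma_n\in\G.$$
Then along a subsequence, $\gamma_n$ is a constant $\gamma$, the sequence $\Ad(\gamma)z_n-z'_n$ converges, and $\gamma$ sends the first nilpotent orbit to the second.
\end{sbprop}

\begin{pf}
Apply \ref{seq} in $\sig\times\sig'$. We get pairs $(T_j,T'_j)$ and a convergent part $(c_n,c'_n)\to(c,c')$. Let $(T_j,T'_j)$ act on $W_0\End(V)$ by $h\mapsto T'_jh-hT_j$. Give this space the filtrations induced by $\exp(c_n)F_n$ on the source and $\exp(c'_n)F'_n$ on the target.

Conditions (i) and (ii) of \ref{set} hold by \ref{nilp}. Condition (iii) follows from Lemma \ref{dist}, applied to $F_n$ and to $\exp(c-c_n)F$, and likewise for $\sig'$. The elements $h_n=\gamma_n$ lie in a lattice and in $\exp(iy_n)F_n^0$. Their self-intersection is constant, since $\G$ preserves the polarizations. By Theorem \ref{fin}, we may assume $\gamma_n=\gamma$ and $\Ad(\gamma)T_j=T'_j$.

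Then $\Ad(\gamma)\sig$ and $\sig'$ share an interior point. Also $\gamma\exp(c_n)F_n=\exp(c'_n)F'_n$, and so $\gamma\exp(c)F=\exp(c')F'$. Since $\Sig$ is a weak fan, $\Ad(\gamma)\sig=\sig'$.
\end{pf}

\begin{sblem}\label{chart}
Let $S$ be a slice for $(\sig,F)$, and let $U=U_\eta\cap(\toric_\sig\times S)$. For small $\eta$, the following hold.

$(1)$ $\varphi$ is injective on $U$.

$(2)$ If points $(\be(z_n),F_n)\in U$ converge in the usual topology to $(q,F_\infty)\in U$ with $\sig(q)\ne0$, their images have no limit in $\G\bs D$.
\end{sblem}

\begin{pf}
(1) Suppose that for every $n$ there are two distinct points in $U_{1/n}\cap(\toric_\sig\times S)$ with the same image. Write them as $(\be(z_n)0_{\rho_n},F_n)$ and $(\be(z'_n)0_{\rho'_n},F'_n)$, with $\Ad(\gamma_n)\rho_n=\rho'_n$ and $\gamma_n\exp(z_n)F_n=\exp(z'_n)F'_n$. Add $iN$ to $z_n$ and $i\Ad(\gamma_n)N$ to $z'_n$, for $N$ sufficiently deep in $\rho_n$. Then reduce the real parts modulo $\log\G(\sig)^\gp$, changing $\gamma_n$ accordingly.

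By the last remark in \ref{nbd}, Proposition \ref{key} applies. By \ref{slice}, $\gamma\in\G(\sig)^\gp$, so $\rho_n=\rho'_n$. The sequence $w_n=\log\gamma+z_n-z'_n$ converges in $\sig_\C$, and $\exp(w_n)F_n=F'_n$. Its limit lies in $\sig_\C\cap F^0\fg_\C=0$. Since $S$ is a slice, $w_n=0$ and $F_n=F'_n$ for large $n$. So the two points are equal, a contradiction.

(2) Let $\rho=\sig(q)$. We may write $z_n=iy_n+c_n$, with $y_n$ as in \ref{seq} for $\rho$ and $c_n\to c$ in $\sig_\C$. By Lemma \ref{dist}, $(\rho,\exp(c)F)$ generates a nilpotent orbit.

Suppose first that some rational $N\in\rho$ has a non-zero image $\bar N$ in $\fr$. It lies in all $M^j_0$ and in $M^r_{-2}$, so $t_n\bar N\to0$. Hence its Hodge norm at $\exp(z_n)F$ tends to $0$. By Lemma \ref{dist}, so does its norm at $\exp(z_n)F_n$. But the least Hodge norm of a non-zero vector in a $\G$-stable lattice of $\fr$ is a positive continuous function on $\G\bs D$.

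Suppose next that $\rho\subset\Lie(G_u)$. Then $M(\rho)=W$ and $\rho\subset W_{-2}\fg$. The space $\rho_\R$ embeds in $\gr^W_{-2}\fg_\R$, with image of type $(-1,-1)$ for $\exp(c)F$. By Lemma \ref{dist}, $\exp(c)F_\infty\in D$, and for small $\eta$ the projection to its $(-1,-1)$-part is still injective on $\rho_\R$.

For $x\in D$, let $\delta_2(x)\in\gr^W_{-2}\fg_\R$ be the class of the element $\delta$ of \cite{CKS} Proposition 2.20, for which $\exp(-i\delta)x$ is $\R$-split. Its Hodge norm is a continuous function on $\G\bs D$. For real $y\in W_{-2}\fg_\R$, we have
$$\delta_2(\exp(iy)x)=\delta_2(x)+y^{-1,-1},$$
because in $\gr^W_{-2}$ the element $i(y-y^{-1,-1})$ is real modulo $F^0$. So this function is unbounded along our sequence.
\end{pf}

\begin{sbpara}
Choose such a $U$ for each point of $\G\bs D_\Sig$, and let $Z$ be the union of the sets $\varphi(U)$. We show that these charts are compatible.

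Let $x=(\be(z)0_\rho,F_1)\in U$ and $F_x=\exp(z)F_1$. Split the torus of $\toric_\sig$ as the product of the torus of $\toric_\rho$ and a complement. Let the complement act on $\Dc$ through a local logarithm. We have $P_{\rho'}F=P_{\rho'}F_x$ for every face $\rho'$ of $\rho$. So this identifies the germ of $U$ at $x$, compatibly with $\varphi$, with the germ of
$$\{(q,F')\in\toric_\rho\times S_x\mid F'\in P_{\rho'}F_x\text{ for every face $\rho'$ of }\rho(q)\},$$
where $S_x$ is a slice for $(\rho,F_x)$.

Two slices meeting the same $\exp(\rho_\C)$-orbit are locally related by $F'\mapsto\exp(c(F'))F'$, with $c$ holomorphic. The map $(q,F')\mapsto(\be(-c(F'))q,\exp(c(F'))F')$ identifies the corresponding germs. Elements of $\G$ also identify them. These isomorphisms commute with $\varphi$, so by Lemma \ref{chart} (1) the charts glue.

By Lemma \ref{dist}, the locus of trivial log structure of $Z$ is $\G\bs D$, and every horizontal point of $Z$ is a nilpotent orbit.

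To finish (1), it suffices by \ref{slice} to show that $\tilde E_\sig\subset Y(\sig,F)$ near $(0_\sig,F)$. Let $N$ be interior to a face $\rho$. The Zariski tangent space at $F$ of the locus where $N$ is horizontal is $\{X\in\fg_\C\mid[N,X]\in F^{-1}\}/F^0$. By strictness of $\mathrm{ad}(N)$ for $(M(\sig),F)$, this is the image of $\Ker\mathrm{ad}(N)$. So near $F$ the locus is an orbit of the connected centralizer of $N$, and lies in $P_\rho F$.
\end{sbpara}

\begin{sbpara}\label{insep}
Call two distinct points of $Z$ {\it inseparable} if they have no disjoint neighborhoods. Since $Z$ is locally Hausdorff, the inseparable pairs form a closed subset $R$ of $Z\times Z$.

As $\G\bs D$ is dense in $Z$, Proposition \ref{key} shows that $R$ contains no pair of points of $\G\bs D_\Sig$. By compactness, $K$ has an open neighborhood $O$ such that $O\times O$ does not meet $R$. By Lemma \ref{chart} (2), no point of $\G\bs D$ is inseparable from any point of $Z$. So $Z_K=O\cup\G\bs D$ is Hausdorff. This proves (2).

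If the points of $K$ are tame, take $O$ inside the union of small charts centered at these points. Such charts are open in $\toric_\sig\times S$. This proves (3). \qed
\end{sbpara}

\subsection{Proof of Theorem \ref{B}}

Let $[\sig,F]\in\Omega$ be a point which is not tame. For a face $\rho$, the points $[\rho,\exp(z)F]$ converge to it as $z\to\infty$ in $\sig$. So we may assume that the defining equality of tameness fails for $\rho=\sig$. Let $N$ be a rational interior point of $\sig$.

\begin{sblem}\label{out}
For every neighborhood $B$ of $F$ in $\Dc$, we have $\exp(iyN)B\not\subset D$ for all large $y$.
\end{sblem}

\begin{pf}
We may pass to $G_\red$. Let $M=M(\sig)$. Write $F=\exp(i\delta)F_0$, where $(M,F_0)$ is $\R$-split on $\fr$ and $\delta\in M_{-2}\fr_\R$ commutes with $N$ (\cite{CKS} Proposition 2.20). Let $I^{p,q}$ be the bigrading of $(M,F_0)$, and let $Y\in\fr_\R$ act on $I^{p,q}$ by $p+q$.

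By hypothesis, $\bigoplus_qI^{-1,q}$ generates $\bigoplus_{p<0,\,q}I^{p,q}$, and the latter is not contained in the subalgebra $M_0$. So there is a non-zero $X\in I^{-1,q}$ with $q\ge2$. The curve $s\mapsto\exp(iN)\exp(sX)F_0$ is horizontal and non-constant. Every horizontal holomorphic map $\C\to D$ is constant (\cite{GS} Section 9). So after scaling $X$, we have $\exp(iN)\exp(X)F_0\notin D$.

The map $\mathrm{ad}(N):M_0\fr_\R\to M_{-2}\fr_\R$ is surjective. Hence $N+\delta/y=\Ad(p_y)N$ for some $p_y\in G(\R)$ tending to $1$. Put
$$F_y=\exp(i\delta)\,p_y\exp(y^{(1-q)/2}X)F_0.$$
Then $F_y\to F$, and $\exp(iyN)F_y=p_y\,y^{-Y/2}\exp(iN)\exp(X)F_0\notin D$.
\end{pf}

\begin{sbpara}\label{ext}
Suppose that $f:\Omega\to Z'$ restricts to an open immersion of $\G\bs D$, and identify $\G\bs D$ with its image. Let $\pr:D\to\G\bs D$ be the projection.

The local ring of $E_\sig$ at $(0_\sig,F)$ is that of $\toric_\sig\times\Dc$. So on a strong neighborhood, $f\circ\varphi$ agrees with a holomorphic map to $Z'$ defined on a usual neighborhood. Restrict this map to $\{\be(iyN)\}\times B$, for a small ball $B\ni F$ and a large $y$. We obtain a holomorphic map $\psi$ from $B_y=\exp(iyN)B$ to $Z'$, equal to $\pr$ near $\exp(iyN)F$.

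Let $B'=\psi^{-1}(\G\bs D)$. Let $B''$ be the set of points of $B_y\cap D$ near which $\psi=\pr$. It is a non-empty union of components of $B_y\cap D$. It is also closed in $B'$. Indeed, near a point of $B'$ the map $\psi$ lifts to $D$. If that point is in the closure of $B''$, the lift is the action of an element of $\G$, by the identity theorem.

In case (1), $B'$ is the complement of a proper analytic subset of $B_y$, so it is connected and $B'=B''\subset D$. By Lemma \ref{out}, that analytic subset contains $Ox$, for some $x\notin D$ and some neighborhood $O$ of $1$ in $G(\R)$. But a holomorphic function vanishing on $Ox$ vanishes near $x$, because $G(\C)$ is transitive on $\Dc$. This is a contradiction.

In case (2), Lemma \ref{out} gives a point $x\in B_y\smallsetminus D$ which is a limit of points $x_k\in B''$. We may write $x_k=g_kx_0$ with $g_k\in G'(\R)$. Choose a connected neighborhood $O$ of $1$ in $G'(\R)$ such that $Ox$ and $Ox_k$, for large $k$, lie in $B_y$. Then $Ox_k\subset B''$.

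The space $\G\bs G'(\R)$ has finite invariant measure. Take a compact subset whose complement has less than half the measure of $\G\bs\G O$. For each $k$, right translation by $g_k$ sends at least half of $\G\bs\G O$ into this subset. So there is $g\in O$ such that $\G gg_k$ lies in it for infinitely many $k$. Then $\psi(gx_k)$ has a limit point in $\G\bs D$. Since $Z'$ is Hausdorff, $gx\in B'$. Hence $gx\in B''\subset D$, a contradiction. \qed
\end{sbpara}

\subsection{Proof of Theorem \ref{C}}

\begin{sbpara}
Here all cones lie in $\Lie(G_u)$. So all points are tame, and we may take $Z$ to be a log smooth analytic space, possibly not Hausdorff. We will prove the following.

\medskip
{\bf Claim.} {\it Each point of $\G\bs D_\Sig$ has a neighborhood in $Z$ in which no point is inseparable from a point of $\G\bs D_\Sig$.}
\medskip

This implies the theorem. The image of $\G\bs D_\Sig$ in $Z$ is a countable union of continuous images of subspaces of $\Dc$, so it is Lindel\"of. Cover it by the interiors $K_j^\circ$ of compact neighborhoods $K_1,K_2,\dots$ as in the Claim, each contained in a chart. Let $R_j$ be the set of points inseparable from some point of $K_j$. It is closed by \ref{insep}, and it does not meet $\G\bs D_\Sig$. Then $\bigcup_j(K_j^\circ\smallsetminus\bigcup_{k\le j}R_k)$ is open and Hausdorff, and contains $\G\bs D_\Sig$.
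\end{sbpara}

\begin{sbpara}\label{bar}
We consider only those cones $\sig\in\Sig$ which occur in a nilpotent orbit. Such a cone lies in $W_{-2}\fg_\R$ and maps isomorphically to a cone $\bar\sig$ in $\gr^W_{-2}\fg_\R$. Let $s_\sig:\bar\sig_\R\to\sig_\R$ be the inverse. As $\G$ acts trivially on $\gr^W$, there are only finitely many $\bar\sig$. Take a finite set $I$ of rational vectors containing generators of each $\bar\sig$ and a basis of each $\bar\sig_\R\cap\bar\sig'_\R$. The vectors $s_\sig(b)$, $b\in I\cap\bar\sig_\R$, form finitely many $\G$-orbits, so they lie in a lattice $L\subset\fg$.

Fix $[\sig,F]\in\G\bs D_\Sig$. For $F_1$ near $F$, the following hold.

(i) If $\bar\sig'$ is of type $(-1,-1)$ for $F_1$, then the projection to the $(-1,-1)$-part is injective on $\bar\sig_\R+\bar\sig'_\R$.

(ii) If $b\in I\cap\bar\sig_\R$, $k\ge3$, $d\in L\cap W_{-k}$ and $s_\sig(b)-d\in F_1^{-1}+W_{-k-1}$, then $d\in W_{-k-1}$.

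For (i), note that such a $\bar\sig'$ is also of type $(-1,-1)$ for $F$, because there are only finitely many. For (ii), note that $s_\sig(b)\in F^{-1}$, so the class of $d$ in $\gr^W_{-k}$ is close to $F_1^{-1}$. This subspace contains no non-zero real vector, so the class is small, and hence zero.

Both properties persist when $F_1$ is replaced by a point of $\exp(\sig_\C)F_1$.
\end{sbpara}

\begin{sbpara}\label{ind}
Let $x=[\rho,F_x]$, with $F_x\in\exp(\sig_\C)F_1$, be a point of the chart at $[\sig,F]$. Suppose that it is inseparable from $[\sig',F']\in\G\bs D_\Sig$. After changing representatives, we have
$$\gamma_n\exp(iy_n)F_n=\exp(iy'_n)F'_n,$$
where $F_n\to F_x$ and $F'_n\to F'$ in $D$, $iy_n\to\infty$ in $\rho$, and $iy'_n\to\infty$ in $\sig'$. We show that representatives can be chosen so that $F_x=F'$ and $\rho$, $\sig'$ share an interior point.

Modulo $\exp W_{-2}$, the equation reads $\gamma_nF_n=F'_n$. So $\gamma_n$ is bounded modulo $\exp W_{-2}$, and may be assumed constant there. Translating $(\sig',F')$, we may assume $\gamma_n\in\exp W_{-2}$.

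Let $k\ge2$, and suppose that $\gamma_n\in\exp W_{-k}$ and $y_n\equiv y'_n$ modulo $W_{-k}$. Then $F_n$ and $F'_n$ have the same image in the period domain of $G/\exp W_{-k}$. So $F'_n=\exp(X_n)F_n$ for a convergent sequence $X_n\in W_{-k}\fg_\C$, and
\begin{equation}\label{cong}
\log\gamma_n+i(y_n-y'_n)-X_n\in F_n^0\,\gr^W_{-k}\fg_\C.
\end{equation}

For $k=2$, the imaginary part of the $(-1,-1)$-component and (i) show that $y_n-y'_n$ is bounded in $\gr^W_{-2}$. Moving convergent parts of $y_n$, $y'_n$ into $F_n$, $F'_n$, we may assume that $y_n$ and $y'_n$ have the same image in $J=\bar\rho_\R\cap\bar\sig'_\R$.

For $k\ge3$, assume inductively that $s_\rho\equiv s_{\sig'}$ on $J$ modulo $W_{-k}$. For $b\in I\cap J$, the vector $s_{\sig'}(b)$ lies in $F'^{-1}\cap W_{-2}\subset F_x^{-1}+W_{-k-1}$. By (ii), the congruence holds modulo $W_{-k-1}$.

In both cases we now have $y_n\equiv y'_n$ modulo $W_{-k-1}$. By (\ref{cong}), $\log\gamma_n$ is bounded in $\gr^W_{-k}$, and may be assumed constant there. Translating $(\sig',F')$ by an element of $\G\cap\exp W_{-k}$ gives $\gamma_n\in\exp W_{-k-1}$ and keeps the congruences. For large $k$ we obtain $\gamma_n=1$, $y_n=y'_n$ and $F_x=F'$.
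\end{sbpara}

\begin{sbpara}
If the Claim fails at $[\sig,F]$, then \ref{ind} gives distinct points $[\rho,\exp(z_m)F_m]$ and $[\sig'_m,\exp(z_m)F_m]$, with $F_m\to F$ and $z_m\in\sig_\C$. Here $\sig'_m$ is horizontal at $\exp(z_m)F_m$ and shares an interior point with $\rho$. We may assume that $\rho$ and $\bar\sig'_m$ are constant. Translating by $\G(\sig)^\gp$, we may assume that $\mathrm{Re}(z_m)$ is bounded. Write $z_m=i\sum\tau_{j,m}T_j+c_m$, with $T_j\in\sig_\R$, $c_m\to c$, and $\tau_{j,m}$ as in \ref{set}.

Apply Theorem \ref{fin} to $(W_{-2}\fg)(-1)$, the filtrations $\exp(c_m)F_m$, and the vectors $s_{\sig'_m}(b)$ for $b\in I\cap\bar\sig'_m$. Its hypotheses hold because the $T_j$ lower $W$ by $2$, so that all $M^j$ equal $W$. We find that $\sig'_m$ is a constant $\sig'$ commuting with the $T_j$. So $\sig'$ is horizontal at $\exp(c)F\in D$, and so is $\rho$. Since $\Sig$ is a weak fan, $\sig'=\rho$. Then the two points coincide, a contradiction. \qed
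\end{sbpara}

\section{Higher Albanese manifolds and their toroidal embeddings}\label{s:alb}

\subsection{Extension of higher Albanese maps}

\begin{sbpara}\label{alb}
Let $X$ be a connected smooth complex algebraic variety. Let $\G$ be a torsion-free nilpotent quotient of its fundamental group, and $\cG$ the associated unipotent group over $\Q$. We assume that the canonical mixed Hodge structure descends to $\Lie(\cG)$. This holds for the largest torsion-free quotient $\G_r$ of nilpotency class $\le r$. The higher Albanese manifold of Hain and Zucker \cite{HZ} is $A_{X,\G}=\G\bs\cG(\C)/F^0\cG(\C)$.

By \cite{KNU} Section 5, it is a fiber of $\G\bs D_G\to D_Q$, where $G=\cG\rtimes Q$ and $Q$ is a Mumford--Tate group. For a weak fan $\Sig$ in $\Lie(\cG)$, the corresponding fiber of $\G\bs D_{G,\Sig}$ is denoted by $A_{X,\G,\Sig}$.
\end{sbpara}

\begin{sbthm}\label{D}
$(1)$ Let $\Sig$ be a weak fan in $\Lie(\cG)$, strongly compatible with $\G$ and with finitely many $\G$-orbits. Then $A_{X,\G}$ has a toroidal embedding $\bar A_\Sig$ whose horizontal locus, with the strong topology, is $A_{X,\G,\Sig}$.

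$(2)$ Let $\bar X$ be a smooth algebraic variety in which $X$ is the complement of a divisor with normal crossings. Then there are a weak fan $\Sig$ as in $(1)$ and a log modification $X'$ of $\bar X$ such that the higher Albanese map extends to morphisms
$$X'\to A_{X,\G,\Sig}\to\bar A_\Sig.$$
One $X'$ serves for all $\G=\G_r$ with $r\ge2$.
\end{sbthm}

\begin{pf}
(1) Take $Z$ as in Theorem \ref{C}. The submersion $D_G\to D_Q$ is invariant under $\cG(\C)$. So it extends to $Z$, and on a chart it is the composite of the projection to $S$ and a submersion $S\to D_Q$. Let $\bar A_\Sig$ be the fiber.

(2) The variations defining the higher Albanese map are good at infinity, so they extend to a $G$-log mixed Hodge structure on $\bar X$ (\cite{HZ}, \cite{KNU} Sections 5.2 and 5.3). For $x\in\bar X$, let $C_x$ be the orthant spanned by the local branches of the divisor. The logarithms of local monodromy give a linear map $m_x:C_x\to\Lie(\cG)_\R$, well defined up to $\Ad(\G)$. Its image lies in $W_{-2}$ and is horizontal at a limit filtration $F_x$.

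For any $F\in D_G$, the space $W_{-2}\Lie(\cG)_\R\cap F^{-1}$ injects into $E=\gr^W_{-2}\Lie(\cG)_\R$, since $W_{-3}$ has no non-zero real vector in $F^{-1}$. So $m_x(C_x)$ injects into $E$. The composite $\bar m_x:C_x\to E$ is canonical and compatible with generization. It gives only finitely many image cones, since there are finitely many strata.

By cutting $E$ with finitely many rational hyperplanes, choose a finite complete fan $\Phi$ of sharp cones such that each of these image cones is a union of cones of $\Phi$. For $\tau\in\Phi$ contained in $\bar m_x(C_x)$, let $\tau_x$ be its lift to $m_x(C_x)$. Let $\Sig$ be the set of all $\Ad(\gamma)\tau_x$. It is closed under taking faces and has finitely many $\G$-orbits. It is strongly compatible with $\G$, because each rational point of $m_x(C_x)$ has a positive multiple in $\log\G$.

If two cones of $\Sig$ share an interior point, they lift the same cone of $\Phi$. If they are also horizontal at the same $F$, the injectivity above shows that they are equal. So $\Sig$ is a weak fan.

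The cones $\bar m_x^{-1}(\tau)$, $\tau\in\Phi$, and their faces form compatible subdivisions of the $C_x$. They define a log modification $X'$. Each cone of these subdivisions is mapped by $\bar m_x$ onto a cone of $\Phi$. So the local monodromy cone at each point of $X'$ belongs to $\Sig$, and it generates a nilpotent orbit with the limit filtration. By \ref{known} (i), we obtain $X'\to A_{X,\G,\Sig}$.

For $\G=\G_r$ with $r\ge2$, neither $E$ nor $\bar m_x$ depends on $r$, because triple brackets have weights $\le-3$.
\end{pf}

\subsection{Examples}

\begin{sbpara}
For $X=\mathbf P^1\smallsetminus\{0,1,\infty\}$ and $\G=\G_2$, the boundary charts found in \cite{KNU} Section 5.3 have the form $\{(q,\beta,\la)\in\C^3\mid\beta=0\text{ if }q=0\}$. Let $\Sig$ consist of $0$ and the conjugates of the three monodromy rays. Then $\bar A_\Sig$ is a Hausdorff complex threefold, whose charts are open in the whole $\C^3$.
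\end{sbpara}

\begin{sbpara}
In Theorem \ref{D} (2), the weak fan cannot be replaced by a fan. Let $X=(\mathbf P^1\smallsetminus\{0,1,\infty\})^2$. Let $N_0,N_1$ and $N'_0,N'_1$ be the monodromy logarithms at $0,1$ of the two factors. Let $\G$ be the quotient of the product of the two Heisenberg groups in which $[N_1,N_0]=[N'_1,N'_0]$.

Suppose that the map extends for a fan $\Sig$. Then some $\sig\in\Sig$ which occurs in a nilpotent orbit contains a two-dimensional subcone $\tau$ of $\R_{\ge0}N_0+\R_{\ge0}N'_0$. Take $\sig$ minimal. Choose an interior point $aN_0+a'N'_0$ of $\tau$ with $a,a'\in\Z$. The element $\gamma=\exp(a'N_1-aN'_1)$ of $\G$ fixes this point, so $\Ad(\gamma)\sig=\sig$. Since $\sig$ injects into $\gr^W_{-2}$, $\gamma$ fixes $\sig$ pointwise. But $\gamma$ does not fix $N_0\in\tau_\R$.
\end{sbpara}

\begin{sbpara}\label{ex2}
We finally show that neither the compactness in Theorem \ref{A} nor the finiteness in Theorem \ref{C} can be omitted. The example is adapted from the non-Hausdorff Zucker extension in \cite{Sa} 1.10.

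Let $H$ be a $\Q$-Hodge structure of rank $2$ with types $(1,-2)$ and $(-2,1)$. Let $\mathfrak n=H\oplus\Q(1)\oplus H(1)$, where the only non-zero bracket is the product $\Q(1)\otimes H\to H(1)$. Let $N$ generate $\Q(1)=\bigwedge^2H$. Put $G=\exp(\mathfrak n)\rtimes\mathrm{GL}(H)$, with split base point $F_0$. Let $\G$ be a lattice in $\exp(\mathfrak n)(\Q)$, and let $\Sig$ consist of $0$ and all rational rays in $\mathfrak n$. We claim that no morphism $f$ from $\G\bs D_\Sig$ to a Hausdorff analytic space is injective.

Take a small non-zero $u\in H_\Q$, and put $F_u=\exp(u)F_0$ and $p(y)=\exp(iyN)F_u$. As in \ref{ext}, $f\circ\varphi$ extends holomorphically to a usual neighborhood of $(0,F_0)$ in the chart for $\R_{\ge0}N$. By the identity theorem, the extension agrees with $f\circ\varphi$ where $q\ne0$. So $f(\G p(y))$ converges as $y\to\infty$.

The map $H(1)_\R\to H(1)_\C/F^0$ is bijective. Let $v\ne0$ be the real vector congruent to $i[N,u]$, and put $N_u=\Ad(\exp u)N$. Then
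$$p(y)=\exp(iyN_u)\exp(yv)F_u,$$
and $N_u$ is horizontal at every point of $\exp(H(1)_\C)F_u$. For any $s\in\R$, there are $y_n\to\infty$ such that $y_nv\to sv$ modulo the lattice $H(1)\cap\log\G$. Then $\G p(y_n)$ converges in $\G\bs D_\Sig$ to $[\R_{\ge0}N_u,\exp(sv)F_u]$. These points are distinct for small $s$, and they all have the same image under $f$.
\end{sbpara}

\end{document}
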